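\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cg}{\mathcal G}
\newcommand{\Rho}{\mathsf P}
\newcommand{\Y}{\mathsf Y}
\newcommand{\ds}{\partial^*}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{An algebraic characterization of Weyl connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Weyl connections of all regular normal parabolic geometries
are characterized by one linear algebraic equation on their torsion and
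curvature. For torsion--free geometries we obtain a linear formula for the
Rho--tensor, apart from a top component which is absent for many types and
otherwise needs exactly one derivative. For arbitrary $|k|$--graded
geometries, the number of derivatives needed in the worst case lies between
$k-2$ and $k+4$.
\end{abstract}

\maketitle

\section{Introduction}

A Weyl structure splits the canonical Cartan connection of a parabolic
geometry into a soldering form, a linear connection and a Rho--tensor. These
structures were introduced by \v Cap and Slov\'ak \cite{CS}, who set the goal
of deciding which soldering forms and connections arise in this way and of
computing their Rho--tensors. For $|1|$--graded geometries both answers are
algebraic. The connections are singled out by their torsion, and the
Rho--tensor is a modified Ricci curvature.

For general gradings, Theorem 4.4 of \cite{CS} says that the three objects
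come from a Weyl structure if and only if the curvature $W$ of their sum
satisfies $\ds W=0$. To test a given connection, one therefore has to solve a
nonlinear differential equation for an unknown Rho--tensor. This is done by a
recursion in which computations of the Rho--tensor alternate with
compatibility conditions, see \cite{CS}, 4.14, \cite{Book}, Section 5.2, and
the recent account in \cite{CS22}. The recursion differentiates the torsion
and the curvature up to $2k-2$ times. Explicit results are available for
particular structures, among them $(2,3,5)$--distributions \cite{Sag},
quaternionic contact structures \cite{Alt} and path geometries \cite{CG}.
Closest to our work is that of Aldape \cite{Ald}. For all torsion--free
parabolic contact geometries, he expresses the Rho--tensor of a contact form
through the torsion of the Weyl connection and its first two derivatives.

Section \ref{2} collects the background. In Section \ref{3} we extend the
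characterization from \cite{CS} to forms which are prescribed only modulo a
$P$--submodule of $\p$, see Theorem \ref{main}. The zero submodule gives back
the original statement. The submodule $\p_+$ removes the Rho--tensor from the
problem: a soldering form and a connection, with torsion and curvature
$K=T+R$, come from a Weyl structure if and only if
$$
(\ds K)_{\le0}\in(\partial\p_+)_{\le0}
$$
at each point. The submodule $\p$ characterizes the soldering forms alone. The
conditions in the successive steps of \cite{CS}, 4.14, have a similar shape,
but they contain the components of the Rho--tensor found in the earlier steps.
We show that all these contributions drop out.

Section \ref{4} asks whether the Rho--tensor is algebraic in $K$ as well.
Theorem \ref{rho} settles this for all torsion--free geometries. For
$\g$ with simple complexification, there is a linear formula
$\Rho=-\Delta^{-1}\delta^*K$ unless $\dim\g_k=1$ or we deal with
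$(2,3,5)$--distributions. In these cases only the component in $S^2\g_k$ is
lost, and one derivative is necessary and sufficient to recover it. For
$k\ge2$ the formula even characterizes torsion freeness, see Theorem
\ref{converse}.

The last section shows that in the presence of torsion no bounded number of
derivatives works for all types. Theorem \ref{order} determines the number
needed for $|k|$--gradings up to an additive constant. We do not determine its
exact value.

\section{Some background on Weyl forms}\label{2}

\subsection{Cochains}\label{cochains}
Let $\g=\g_{-k}\oplus\dots\oplus\g_k=\g_-\oplus\g_0\oplus\p_+$ be a real
semisimple $|k|$--graded Lie algebra, such that $\g_{-1}$ generates $\g_-$ and
no simple ideal lies in $\g_0$. The groups $G_0\subset P\subset G$ and
$P_+=\exp\p_+$ are as in \cite{CS}, and $E$ is the grading element. The
\emph{depth} of a simple ideal is its highest degree. The Killing form $B$
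identifies $\g_-^*$ with $\p_+$, and $X_a\in\g_-$, $Z^a\in\p_+$ denote dual
homogeneous bases.

For a subspace $\m\subset\g$ put
$C^r(\m)=\Lambda^r\p_+\otimes\m=L(\Lambda^r\g_-,\m)$, and let $C^r=C^r(\g)$.
The subscripts $-$, $\le0$ and $+$ denote components according to the values,
while $\psi^{(n)}$ is the component of homogeneity $n$. The Lie algebra
differential is given by $\partial A(X)=[X,A]$ and
$$
\partial\Phi(X,Y)=[X,\Phi Y]-[Y,\Phi X]-\Phi[X,Y].
$$
The codifferential is $P$--equivariant. We fix its sign by $\ds=0$ on $C^0$
and
\begin{equation}\label{cartan}
\ds(Z\wedge\psi)=Z\cdot\psi-Z\wedge\ds\psi\qquad(Z\in\p_+).
\end{equation}
Thus $\ds(Z\otimes A)=[Z,A]$ and
\begin{equation}\label{codiff}
\ds(Z\wedge Z'\otimes A)=Z'\otimes[Z,A]-Z\otimes[Z',A]+[Z,Z']\otimes A.
\end{equation}

\subsection{Kostant's theorem}\label{kostant}
We use the following results of \cite{Kos}, see also \cite{Book}, Section 3.3.

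(1) The maps $\partial$ and $\ds$ are adjoint for an inner product in which
the spaces $C^r(\g_i)$ are mutually orthogonal. With
$\square=\partial\ds+\ds\partial$ we have
$C^r=\im\partial\oplus\ker\square\oplus\im\ds$.

(2) The operator $\square$ acts by a scalar on each $\g_0$--isotypic component
of $C^r\otimes\C$. Hence \emph{it preserves every $\g_0$--submodule of $C^r$},
and so does $\square^{-1}$, which we extend by zero on $\ker\square$.

(3) Choose a Cartan subalgebra of $\g_0\otimes\C$ and simple roots $\alpha_i$
of $\g_\C$ of degree $0$ or $1$, with reflections $s_i$. Write $e_\alpha$ for
root vectors. The kernel of $\square$ on $C^2\otimes\C$ is multiplicity free.
Its irreducible components are generated by the elements
\begin{equation}\label{phi}
\varphi=e_\beta\wedge e_\gamma\otimes e_\zeta,\qquad
\beta=\alpha_i,\quad\gamma=s_i\alpha_j,\quad\zeta=-s_is_j\theta,
\end{equation}
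where $i\ne j$, the roots $\beta$ and $\gamma$ have positive degree, and
$\theta$ is the highest root of a simple ideal of $\g_\C$.

Let us note some properties of these roots. Since
$\beta+\gamma=s_i(\alpha_j-\alpha_i)$ is not a root, $[e_\beta,e_\gamma]=0$.
With $\theta_i=\langle\theta,\alpha_i^\vee\rangle$ we have
\begin{equation}\label{zeta}
\zeta=-\theta+\theta_i\beta+\theta_j\gamma .
\end{equation}
The only positive roots made negative by $s_js_i$ are $\beta$ and $\gamma$.
Since $\theta$ is dominant, this gives
\begin{equation}\label{signs}
(\beta,\zeta)=(s_j\alpha_i,\theta),\qquad(\gamma,\zeta)=(\alpha_j,\theta),
\qquad(\alpha,\zeta)\le0
\end{equation}
for all positive roots $\alpha\ne\beta,\gamma$. Finally, recall that $\theta$
is the sum of the first and the last fundamental weight in type $A_\ell$, and
twice the first one in type $C_\ell$ (including $B_2$). In all other types it
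is a fundamental weight, and the corresponding simple root has coefficient two
in $\theta$.

\subsection{Weyl forms}\label{forms}
By a \emph{geometry} we mean a parabolic geometry $(\cg\to M,\omega)$ of type
$(G,P)$ which is regular and normal. So its curvature function
$\kappa:\cg\to C^2$ has positive homogeneity and $\ds\kappa=0$. It is
\emph{torsion--free} if $\kappa_-=0$. A \emph{Weyl structure} is a
$G_0$--equivariant section $\sigma$ of $\cg\to\cg_0=\cg/P_+$.

Let $\cg_0\to M$ be a regular infinitesimal flag structure, see \cite{CS},
2.7. A \emph{Weyl form} is an equivariant form
$\tau=\tau_-+\tau_0+\tau_+\in\Omega^1(\cg_0,\g)$ with the following parts. The
\emph{soldering form} $\tau_-$ represents an isomorphism
$TM\to\operatorname{Gr}TM$ which splits the filtration, $\tau_0$ is a
principal connection, and $\tau_+$ is horizontal. Using $\tau_-$, we view
horizontal equivariant $r$--forms as equivariant functions $\cg_0\to C^r$. In
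particular, $\tau_+$ becomes the \emph{Rho--tensor} $\Rho:\cg_0\to C^1(\p_+)$.
The covariant derivative $\nabla_X$ is the derivative along
$\tau_{\le0}^{-1}(X)$. We put
$$
W=d\tau+\tfrac12[\tau,\tau],\qquad
K=T+R=d\tau_{\le0}+\tfrac12[\tau_{\le0},\tau_{\le0}].
$$
Here $R=K_0$ is the curvature of $\nabla$, and $T=K_-$ is its torsion plus the
bracket of $\g_-$. Our $K$ is denoted by $K_{\le0}$ in \cite{CS}. Both $W$ and
$K$ have positive homogeneity by \cite{CS}, Lemma 4.2.

The form $\tau$ is \emph{normal} if $\ds W=0$. For a Weyl structure,
$\sigma^*\omega$ is a normal Weyl form with $W=\kappa\circ\sigma$. Conversely,
$\tau$ extends equivariantly to a Cartan connection on $\cg_0\times_{G_0}P$,
whose curvature function extends $W$. So each normal Weyl form comes from a
Weyl structure of a geometry which induces the given flag structure.

\begin{lem}\label{variation}
Let $\tau$ be a Weyl form, let $\Phi:\cg_0\to C^1(\p)$ be equivariant, and put
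$\hat\tau=\tau+\Phi\circ\tau_-$. Then $\hat W=W+\partial\Phi+S$, where
\begin{align*}
S(X,Y)={}&(\nabla_X\Phi)Y-(\nabla_Y\Phi)X+\Phi(T(X,Y))\\
&+[\Rho X,\Phi Y]+[\Phi X,\Rho Y]+[\Phi X,\Phi Y].
\end{align*}
\end{lem}
\begin{proof}
Both forms have the same soldering form, and their curvatures are horizontal.
So we may evaluate both curvatures on $\tau_{\le0}^{-1}(X)$ and
$\tau_{\le0}^{-1}(Y)$. On these fields $\tau$ has the values $X+\Rho X$ and
$Y+\Rho Y$, while $d\tau_-$ gives $T(X,Y)-[X,Y]$. The formula follows by
expanding $d\hat\tau+\frac12[\hat\tau,\hat\tau]$.
\end{proof}

Applied to the Weyl form $\tau_{\le0}$ and $\Phi=\Rho$, this yields the
familiar decomposition
\begin{gather}
W=K+\partial\Rho+\Y(\Rho),\label{W}\\
\Y(\Rho)(X,Y)=(\nabla_X\Rho)Y-(\nabla_Y\Rho)X+\Rho(T(X,Y))+[\Rho X,\Rho Y].
\notag
\end{gather}

The next lemma is known, see \cite{CD} and Section 3 of \cite{Cap}. We include
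the short proof.

\begin{lem}\label{module}
Let $\mathbb K\subset C^2$ be the $P$--module spanned by the values of the
curvature function of a geometry, and put $\mathbb H=\mathbb K\cap\ker\square$.

(1) If $\m\subset\g$ is a $\p$--submodule and $\mathbb H\subset C^2(\m)$, then
$\mathbb K\subset C^2(\m)$.

(2) If the geometry is torsion--free, then $\mathbb H$ generates $\mathbb K$
as a $\p_+$--module.
\end{lem}
\begin{proof}
Let $\kappa_a:\cg\to\mathbb K$ be the derivative of $\kappa$ along
$\omega^{-1}(X_a)$, and let $q(X,Y,Z)$ be the cyclic sum of
$\kappa(\kappa_-(X,Y),Z)$. The Bianchi identity is
$\partial\kappa+\sum_aZ^a\wedge\kappa_a+q=0$. By \eqref{cartan} and normality,
$$
\square\kappa=-\textstyle\sum_aZ^a\cdot\kappa_a-\ds q .
$$
If $\kappa^{(j)}$ has values in $C^2(\m)$ for all $j<n$, then by regularity so
has the component of homogeneity $n$ of the right hand side. By
\ref{kostant}(2), the harmonic part of $\kappa^{(n)}$ lies in $\mathbb H$, and
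the remaining part $\square^{-1}\square\kappa^{(n)}$ lies in $C^2(\m)$. This
proves (1) by induction. In case (2) we have $q=0$, so
$\mathbb K=\mathbb H+\square\mathbb K\subset\mathbb H+\p_+\cdot\mathbb K$. The
claim follows since $\p_+$ acts nilpotently.
\end{proof}

\section{Characterization of Weyl connections}\label{3}

The differential $\partial$ does not preserve the property of having values in
a given $P$--submodule, but $\ds$ and $\square$ do. This principle was applied
to the curvature in \cite{Cap}. Here we apply it to the normalization
procedure.

\begin{thm}\label{main}
Let $\tau$ be a Weyl form on a regular infinitesimal flag structure and let
$\m\subset\p$ be a $P$--submodule. The following conditions are equivalent.

(1) There is a Weyl structure $\sigma$ of a geometry $(\cg,\omega)$ inducing
the given flag structure, such that $\tau-\sigma^*\omega$ has values in $\m$.

(2) The function $\ds W$ has values in $\mathbb U=C^1(\m)+\partial\p_+$.

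If $H^1(\g_-,\g)$ vanishes in positive homogeneity, then the geometry in (1)
may be prescribed in advance.
\end{thm}
\begin{proof}
Consider a change $\hat\tau=\tau+\Phi\circ\tau_-$, where $\Phi$ has values in
$C^1(\m)$. Since $\m$ is an ideal in $\p$, the term $S$ of Lemma
\ref{variation} has values in $C^2(\m)$. We get
\begin{equation}\label{change}
\ds\hat W-\ds W=\square\Phi+\ds S-\partial(\ds\Phi).
\end{equation}
The first two terms on the right lie in $C^1(\m)$ by \ref{kostant}(2) and
\eqref{codiff}, and $\ds\Phi$ lies in $\p_+$. So condition (2) is invariant
under such changes. It holds for normal forms, and hence (1) implies (2).

Conversely, assume (2), and suppose that $\ds W$ vanishes in homogeneities
less than $n$. The $G_0$--module $\mathbb U$ is graded, so
$\psi=(\ds W)^{(n)}$ has values in $\mathbb U\cap\im\ds$. By \ref{kostant}(2),
so has $\square^{-1}\psi$. A surjective vector bundle map has a smooth right
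inverse, so we can write
$$
\square^{-1}\psi=-\Phi+\partial Z
$$
with equivariant functions $\Phi:\cg_0\to C^1(\m)$ and $Z:\cg_0\to\p_+$ of
homogeneity $n$. Then $\ds\partial\Phi=-\psi$. Since $T$ and $\Rho$ have
positive homogeneity, the term $S$ for this $\Phi$ has homogeneity greater
than $n$. Thus $\hat\tau=\tau+\Phi\circ\tau_-$ still satisfies (2), and
$\ds\hat W$ vanishes in homogeneities up to $n$. After finitely many steps we
reach a normal Weyl form, and (1) follows from \ref{forms}. The last statement
follows by applying \cite{CS}, Theorem 4.4, to this normal form.
\end{proof}

For $\m=0$, condition (2) means $\ds W=0$, because $\im\partial\cap\im\ds=0$.
The other two obvious choices of $\m$ give the following result.

\begin{cor}\label{conn}
Let $\tau_-$ be a soldering form and $\tau_0$ a principal connection on a
regular infinitesimal flag structure, with torsion and curvature $K=T+R$.

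(1) The pair $(\tau_-,\tau_0)$ comes from a Weyl structure if and only if
\begin{equation}\label{criterion}
(\ds K)(X)\equiv[X,Z]\pmod{\p_+}\qquad\text{for all }X\in\g_-,
\end{equation}
where $Z:\cg_0\to\p_+$ is defined by $B(Z,X)=-\frac1jB(E,(\ds K)(X))$ for
$X\in\g_{-j}$. In this case $Z=\ds\Rho$.

(2) The soldering form $\tau_-$ comes from a Weyl structure if and only if
$(\ds T)_-$ has values in $(\partial\p_+)_-$. This condition does not depend
on $\tau_0$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to the Weyl form $\tau_-+\tau_0$, for which $W=K$.
For $\m=\p_+$ we get \eqref{criterion} with some $Z$. Pairing this with $E$
shows that $Z$ is given by the stated formula. Equation \eqref{change} with
$\Phi=\Rho$ shows that $Z=\ds\Rho$. For $\m=\p$ we get (2), since $\ds R$ has
values in $C^1(\p)$.
\end{proof}

The simplest case of \eqref{criterion} is $(\ds K)_{\le0}=0$. This is the
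analog for the Cartan connection $\tau_{\le0}$ of Morimoto's normalization in
subriemannian geometry \cite{Mor}. Its solutions are automatically Weyl
connections, and they can be described completely.

\begin{cor}\label{partial}
Suppose that $H^1(\g_-,\g)$ vanishes in positive homogeneity, and fix a bundle
of scales $\mathcal L$ as in \cite{CS}, 3.6. Each partial connection on
$\mathcal L$ along $T^{-1}M$ is induced by a unique pair $(\tau_-,\tau_0)$
with $(\ds K)_{\le0}=0$.
\end{cor}
\begin{proof}
By Corollary \ref{conn}, these pairs are the ones given by Weyl structures with
$\ds\Rho=0$. By \cite{CS}, Theorem 3.12 and its proof, each partial connection
is induced by a Weyl structure, which is unique up to right multiplication by
$\exp\Upsilon_2\cdots\exp\Upsilon_k$ with $\Upsilon_n:\cg_0\to\g_n$
equivariant. By \cite{CS}, Proposition 3.9, the factor $\exp\Upsilon_n$ fixes
$\Rho^{(j)}$ for $j<n$ and adds $(\partial\Upsilon_n)_+$ to $\Rho^{(n)}$. No
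nonzero element of $\p_+$ commutes with $\g_{-1}$, so
$\Upsilon\mapsto(\partial\Upsilon)_+$ is injective on $\g_n$ for $n\ge2$. By
adjointness, $\Upsilon\mapsto\ds((\partial\Upsilon)_+)$ is an automorphism of
$\g_n$. Hence $\ds\Rho=0$ holds for exactly one choice of
$\Upsilon_2,\dots,\Upsilon_k$.
\end{proof}

\subsection{Values at a point}\label{values}
Define $\delta:C^1(\p_+)\to C^2(\g_{\le0})$ by
$$
\delta Q(X,Y)=(\partial Q)_{\le0}(X,Y)=([X,QY]-[Y,QX])_{\le0}.
$$
By \eqref{W} we have $W_{\le0}=K+\delta\Rho$. Take a geometry, a point
$v\in\cg$ over $u\in\cg_0$, and any $Q\in C^1(\p_+)$. A change of Weyl
structure with $\Upsilon(u)=0$ adds $\nabla\Upsilon(u)$ to $\Rho(u)$, see
\cite{CS}, Proposition 3.9. So there is a Weyl structure with
\begin{equation}\label{point}
\sigma(u)=v,\qquad\Rho(u)=Q,\qquad K(u)=\kappa_{\le0}(v)-\delta Q.
\end{equation}

\subsection{Remark}
For $k=1$, equation \eqref{criterion} involves only $T$. Already for contact
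gradings, no pointwise condition on $T$ can replace it. Take $0\ne Z\in\g_2$
and $0\ne A\in\g_0$ with $[Z,A]=0$. Change the Maurer--Cartan form of
$\exp(\g_-)G_0$ by the function $\Phi$ which equals $Z\otimes A$ along
$\exp\g_-$. There $K=\partial\Phi\ne0$, so
$\ds K=\square\Phi=Z\otimes A'$ with $A'\ne0$ and $[Z,A']=0$. Since
$(\partial Z)_{\le0}$ is a multiple of $Z\otimes E$, this is not a Weyl
connection. But its torsion lies in
$\g_2\wedge\g_1\otimes\g_{-1}=(\delta(\g_1\otimes\g_1))_-$. By \eqref{point},
each value of this torsion is also taken by a Weyl connection.

\section{Rho--tensors of torsion--free geometries}\label{4}

From now on we assume that $\g_\C$ has no simple ideal of type $A_1$. Such
ideals correspond to projective structures on curves, for which the connection
does not determine the Rho--tensor at all.

\subsection{Definition}
We say that the Rho--tensor has \emph{order at most $r$} on a class of
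geometries of type $(G,P)$ if there is a polynomial map $F$ such that
$\Rho=F(K,\nabla K,\dots,\nabla^rK)$ for all Weyl structures of all geometries
in the class. The least such $r$ is its \emph{order}.

\begin{lem}\label{kernel}
The complexified kernel of $\delta$ is spanned by the elements
$e_\theta\otimes e_\theta$, where $\theta$ runs through the highest roots of
those simple ideals of $\g_\C$ whose top component is one--dimensional. The
differential $\partial$ is injective on $C^1(\p_+)$.
\end{lem}
\begin{proof}
We work over $\C$. Since $\p_+=\p^\perp$, the equation $\delta Q=0$ means
$$
B(QY,[A,X])=B(QX,[A,Y])\qquad\text{for all }A\in\p,\ X,Y\in\g_-.
$$
Put $Q_{\alpha\alpha'}=B(Qe_{-\alpha},e_{-\alpha'})$. Taking $A$ in the Cartan
subalgebra gives $Q_{\alpha'\alpha}\,\alpha=Q_{\alpha\alpha'}\,\alpha'$.
Distinct positive roots are not proportional, so $Q$ is diagonal. Next, let
$\eta$ be a root of $\p$ such that $\alpha+\eta$ is a root, and take
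$A=e_\eta$, $X=e_{-\alpha-\eta}$ and $Y=e_{-\alpha}$. The left hand side is a
nonzero multiple of $Q_{\alpha\alpha}$. The right hand side vanishes, as it
pairs vectors whose weights add up to $2\eta$. So $Q_{\alpha\alpha}=0$ unless
the line $\C e_\alpha$ is $\p$--invariant. Such a line is the top component of
a simple ideal, since this component is irreducible under $\g_0$. Conversely,
if $\C e_\theta$ is such a component, then $[e_{-\alpha},e_\theta]\in\p_+$ for
all roots $\alpha\ne\theta$ of $\p_+$, whence
$\delta(e_\theta\otimes e_\theta)=0$.

These ideals have depth at least two, because $A_1$ is excluded. So
$e_{-\theta}$ is a bracket $[X,Y]$ of two root vectors of $\g_-$. For
$Q\in\ker\delta$ we get $\partial Q(X,Y)=-Qe_{-\theta}$, which proves the last
claim.
\end{proof}

\subsection{The operator $\Delta$}\label{Delta}
The adjoint of $\delta$ is the Ricci type contraction
$$
\delta^*\psi(X)=(\ds\psi)_+(X)=\textstyle\sum_a[Z^a,\psi(X_a,X)]_+ ,
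\qquad\psi\in C^2(\g_{\le0}).
$$
Put $\Delta=\delta^*\delta$. The positive part of the equation $\ds W=0$ is
\begin{equation}\label{defect}
\Delta\Rho+\delta^*K=-\ds(W_+).
\end{equation}
For $k=1$ the right hand side vanishes and $\Delta=\square$, so we recover the
classical formula for $\Rho$.

Call a simple ideal $\s\subset\g_\C$ of depth $d$ \emph{special} if either
$\dim\s_d=1$, or $\s$ is of type $G_2$ with the grading of
$(2,3,5)$--distributions. Let $\mathbb E\subset C^1(\p_+)$ be the submodule
whose complexification is the sum of the spaces $S^2\s_d$ over the special
ideals. Each of these spaces is irreducible with highest weight $2\theta$, and
this weight has multiplicity one in $C^1\otimes\C$. So $\mathbb E$ has a
unique invariant complement in $C^1$. We write $Q=Q'+Q''$ accordingly, with
$Q''\in\mathbb E$. This splitting is preserved by $\Delta$ and by
$\ds\partial$. By Lemma \ref{kernel}, $\Delta$ is invertible on $C^1(\p_+)'$.
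Since $\ds\mathbb E=0$, the same lemma shows that $\square$ is invertible on
$\mathbb E$.

\begin{prop}\label{closed}
For a torsion--free geometry, $\ds(\kappa_+)$ has values in $\mathbb E$. For
the geometry of a non--flat real or holomorphic $(2,3,5)$--distribution,
$\ds(\kappa_+^{(6)})$ does not vanish identically.
\end{prop}
\begin{proof}
We work over $\C$. The map $\psi\mapsto\ds(\psi_+)$ is $\g_0$--equivariant. By
Lemma \ref{module}(2), it suffices to evaluate it on the elements
$g\cdot\varphi$, where $g\in\exp\p_+$ and $\varphi$ is as in \eqref{phi} with
$\deg\zeta\ge0$. If $\deg\zeta>0$, then $(g\cdot\varphi)_+=g\cdot\varphi$,
which is $\ds$--closed.

So let $\deg\zeta=0$, and put $V=e_\zeta-\Ad(g^{-1})e_\zeta$. Then
$(g\cdot\varphi)_+=g\cdot(e_\beta\wedge e_\gamma\otimes V)$, and hence
\begin{equation}\label{orbit}
\ds((g\cdot\varphi)_+)=
g\cdot\bigl(e_\gamma\otimes[e_\beta,V]-e_\beta\otimes[e_\gamma,V]\bigr).
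\end{equation}
Let $\s$ be the simple ideal containing $e_\zeta$, and let $d$ be its depth.
The element $V$ lies in the ideal $\mathfrak n$ of $\p_+$ generated by
$[\p_+,e_\zeta]$. Suppose that $\alpha$ is a root of $\p_+$ and $\alpha+\zeta$
is a root. Since $\zeta$ is long, $(\alpha+\zeta,\zeta)>0$, and \eqref{signs}
forces $\alpha+\zeta\in\{\beta,\gamma\}$. Therefore
\begin{equation}\label{small}
[\p_+,e_\zeta]\subset(\C e_\beta+\C e_\gamma)\cap\s .
\end{equation}
If $d\le2$, then $\mathfrak n\subset\C e_\beta+\C e_\gamma+\s_2$. This space
commutes with $e_\beta$ and $e_\gamma$, so \eqref{orbit} vanishes.

Now let $d\ge3$. By \eqref{zeta} we have $d=\theta_i+\theta_j\deg\gamma$.
Since $\theta_i+\theta_j\le2$, it follows that $\theta_j>0$ and
$\deg\gamma\ge2$. In particular, the nodes $i$ and $j$ are adjacent. As $\s$
is not of type $A_2$, this implies $\theta_i=0$. Two cases remain.

Suppose that $\theta_j=2$. Then $\s$ has type $C_\ell$ with $j=1$, $i=2$,
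$\gamma=\alpha_1+\alpha_2$ and $d=4$. So $\ell\ge3$, and $\alpha_1,\alpha_2$
are the only simple roots of $\s$ of degree one. In the usual coordinates,
$\beta=\epsilon_2-\epsilon_3$ and $\gamma=\epsilon_1-\epsilon_3$. The root
spaces of $\epsilon_a-\epsilon_3$ and $\epsilon_a+\epsilon_b$ with $a,b\le2$
span an abelian ideal of $\p_+$. It contains $e_\beta$, $e_\gamma$ and hence
$\mathfrak n$, so \eqref{orbit} vanishes again.

Suppose that $\theta_j=1$. Then $\gamma=\alpha_j+c\alpha_i$ has degree
$d\ge3$. So $c\ge2$, the type is not $A_\ell$, and $\alpha_j$ has coefficient
two in $\theta$. Since $\theta-\gamma$ has degree zero, $\deg\alpha_j=0$. Thus
$c=3$, and $\s$ is of type $G_2$ with the $(2,3,5)$--grading. Here
$$
\beta=\alpha_1,\qquad\gamma=3\alpha_1+\alpha_2,\qquad\zeta=-\alpha_2,
\qquad\s_2=\C e_{2\alpha_1+\alpha_2}.
$$
By \eqref{small}, $V\in\C e_\beta+\s_2+\s_3$. Moreover, $e_\gamma\in\s_3$ is
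central in $\p_+$ and $[e_\beta,\s_2]=\C e_\gamma$. So \eqref{orbit} is a
multiple of $e_\gamma\otimes e_\gamma\in S^2\s_3$, which proves the first
claim.

For $g=\exp e_{\alpha_1+\alpha_2}$, the component of $V$ in $\s_2$ is
$-\frac12[e_{\alpha_1+\alpha_2},[e_{\alpha_1+\alpha_2},e_{-\alpha_2}]]\ne0$.
So this multiple is nonzero. The element $\varphi$ just considered generates
the module of Cartan's binary quartic, which is the harmonic curvature of a
$(2,3,5)$--distribution. For a non--flat distribution it therefore lies in
$\mathbb K\otimes\C$, and the second claim follows.
\end{proof}

\begin{thm}\label{rho}
For each Weyl structure of a torsion--free geometry,
\begin{align}
\Rho'&=-\Delta^{-1}(\delta^*K)',\label{formula}\\
\Rho''&=-\square^{-1}\bigl(\ds K+\ds\Y(\Rho')\bigr)''.\label{top}
\end{align}
On the class of torsion--free geometries of type $(G,P)$, the order of the
Rho--tensor is zero if $\g_\C$ has no special ideal, and exactly one otherwise.
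\end{thm}
\begin{proof}
Formula \eqref{formula} follows from \eqref{defect} and Proposition
\ref{closed}. Applying $\ds$ to \eqref{W} and projecting to $\mathbb E$, we
get $\square\Rho''=-(\ds K+\ds\Y(\Rho))''$. The component of $\ds\Y(\Rho)$ in
$S^2\s_d$ involves only the $\s$--valued part of $\Rho$ in homogeneities less
than $2d$. This part is the same for $\Rho$ and $\Rho'$, which proves
\eqref{top} and the upper bounds.

Now suppose that there is a special ideal and that $\Rho=F(K)$ for a
polynomial $F$. Applying \eqref{point} to the flat model gives
$F(-\delta Q)=Q$ for all $Q$. In particular $\delta$ is injective. By Lemma
\ref{kernel}, the special ideal $\s$ must be of type $G_2$ with the
$(2,3,5)$--grading. The linear part $L$ of $F$ satisfies $L(\delta Q)=-Q$.

Take a non--flat $(2,3,5)$--distribution, real or holomorphic according to the
real ideal determined by $\s$. Form its product with the flat model of the
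remaining ideals. This geometry is torsion--free, and its curvature has
homogeneity at least four. The function $\kappa^{(6)}_{\le0}$ has values in
$\Lambda^2\s_3\otimes\s_0$, plus the conjugate space in the holomorphic case.
This space equals $\delta(\s_3\otimes\s_3)$, since it contains the latter and
both have dimension four. By normality and Proposition \ref{closed},
$\kappa^{(6)}_{\le0}$ is not identically zero. So there are $v\in\cg$ and
$Q\ne0$ with $\kappa^{(6)}_{\le0}(v)=\delta Q$.

Apply \eqref{point} with vanishing Rho--tensor at the points of
$v\cdot\exp(\R E)$. We obtain
$F\bigl(\sum_{n\ge4}t^n\kappa^{(n)}_{\le0}(v)\bigr)=0$ for all $t>0$. The
terms of $F$ of degree at least two contribute only multiples of $t^8$. So the
coefficient of $t^6$ is $L(\delta Q)=-Q$, a contradiction.
\end{proof}

For instance, the whole Rho--tensor is linear in $K$ for torsion--free
quaternionic contact structures and for generic distributions of rank three in
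dimension six. For torsion--free parabolic contact geometries, this holds for
all components but the one in $\g_2\otimes\g_2$. Next we show that the
hypothesis of the theorem cannot be weakened.

\begin{thm}\label{converse}
Suppose that $\g_\C$ is simple and $k\ge2$. A geometry is torsion--free if and
only if \eqref{formula} holds for all its Weyl structures.
\end{thm}
\begin{proof}
Suppose that the geometry has torsion. By Lemma \ref{module}(1),
$\mathbb K\otimes\C$ contains an element $\varphi$ as in \eqref{phi} with
$\deg\zeta<0$. Each point of $\cg$ lies on a Weyl structure. So by
\eqref{defect} it suffices to find $\psi\in\mathbb K\otimes\C$ with
$\ds(\psi_+)\notin\mathbb E\otimes\C$.

Let $\alpha$ be a root of $\p_+$ with $(\alpha,\zeta)\ne0$ and
$\deg\alpha+\deg\zeta\le0$. Put $\psi=e_\alpha\cdot e_{-\zeta}\cdot\varphi$.
Its only term with values in $\p_+$ is
$e_\beta\wedge e_\gamma\otimes[e_\alpha,[e_{-\zeta},e_\zeta]]$. Hence
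$\ds(\psi_+)$ is a nonzero multiple of
$$
\chi=e_\gamma\otimes[e_\beta,e_\alpha]-e_\beta\otimes[e_\gamma,e_\alpha].
$$
We choose $\alpha$ so that $\chi\notin\mathbb E\otimes\C$. Recall that the
centralizer of $\g_1$ in $\p_+$ is $\g_k$.

First let $\theta_j>0$. Then $\deg\gamma<k$ by \eqref{zeta}, so there is a
root $\alpha$ of degree one such that $\alpha+\gamma$ is a root. By
\eqref{signs}, $(\alpha+\gamma,\zeta)\le0<(\gamma,\zeta)$, so
$(\alpha,\zeta)<0$. The second term of $\chi$ is nonzero and $\deg\beta=1<k$.
Thus $\chi\notin\mathbb E\otimes\C$.

Next let $\theta_j=0<\theta_i$, so that $(\gamma,\zeta)=0<(\beta,\zeta)$.
Choose $\alpha$ of degree one such that $\alpha+\beta$ is a root. Then
$(\alpha+\beta,\zeta)\le0$, so $(\alpha,\zeta)<0$. The first term of $\chi$ is
nonzero. If $\chi$ were in $\mathbb E\otimes\C$, we would have $k=2$,
$\dim\g_2=1$ and $\gamma=\theta$. But for a contact grading,
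$\deg\zeta=\langle\zeta,\theta^\vee\rangle$, and this would vanish.

Finally let $\theta_i=\theta_j=0$. Then $\zeta=-\theta$, and $\beta$ and
$\gamma$ are orthogonal to $\theta$. In the contact grading defined by
$\theta^\vee$, the part of degree zero acts faithfully on the part of degree
one. So there is a root $\alpha$ with $\langle\alpha,\theta^\vee\rangle=1$
such that $\alpha+\beta$ is a root. The root $\theta-\alpha-\beta$ has the
same two properties. The degrees of these two roots in the given grading add
up to $k-1$, so we may assume $\deg\alpha>0$. The first term of $\chi$ is
nonzero, and $\alpha+\beta$ differs from both $\beta$ and $\gamma$. Hence
$\chi$ is not symmetric, which completes the proof.
\end{proof}

\section{The order of the Rho--tensor}\label{5}

Theorem \ref{converse} concerns one particular formula. We begin with an
example in which $\mathbb E=0$, but torsion rules out every formula of order
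zero.

\subsection{Example}
Path geometries in dimension three correspond to
$\g=\mathfrak{sl}(4,\R)$, graded by blocks of sizes $1,1,2$. Write $E_{ab}$
for the matrix units. Consider the projective Cartan connection on $\R^3$,
with coordinates $x_2,x_3,x_4$, which in a trivialization is
$$
\textstyle\sum_{c=2}^4dx_c\,E_{c1}+dx_4\,(x_3E_{34}-x_2E_{24}).
$$
Along the trivializing section, its curvature function is a nonzero multiple
of
$$
E_{13}\wedge E_{14}\otimes E_{34}-E_{12}\wedge E_{14}\otimes E_{24},
$$
which is $\ds$--closed. The same Cartan connection defines the regular normal
path geometry of the geodesics, see \cite{Cap}. For this geometry $E_{24}$
lies in $\p_+$, so $\kappa_{\le0}$ is given by the first summand. It equals
$\delta Q$ for a nonzero multiple $Q$ of $E_{14}\otimes E_{14}$. By
\eqref{point}, there is a Weyl structure with $K(u)=0$ and $\Rho(u)\ne0$. On
the flat model $K$ and $\Rho$ can both vanish, so $\Rho$ is not a function of
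$K$.

\begin{thm}\label{order}
(1) On the class of all geometries of a given $|k|$--graded type, the
Rho--tensor has order at most $\min(2k-2,k+4)$.

(2) For each $k\ge3$ there is a $|k|$--graded type for which the order is at
least $k-2$. More precisely, there are Weyl structures of two geometries for
which $K,\nabla K,\dots,\nabla^{k-3}K$ agree at a point, while the
Rho--tensors differ there.
\end{thm}
\begin{proof}
(1) Fix a simple ideal $\s\subset\g$ of depth $d$, and consider the
$\s$--valued part of the equation $\ds\partial\Rho=-\ds(K+\Y(\Rho))$. The map
$\ds\partial$ is injective on $C^1(\p_+)$ by Lemma \ref{kernel}. The component
$\Y(\Rho)^{(n)}$ involves $\Rho^{(j)}$ and $\nabla\Rho^{(j)}$ only for
$2\le j<n$. By induction, the $\s$--valued part of $\Rho^{(n)}$ has order at
most $n-2$. It vanishes for $n>k+d$. This gives the bound $2k-2$, and also the
bound $k+4$ if $d\le6$.

For $d\ge7$ we use rigidity, compare \cite{Yam}. By \eqref{zeta}, an element
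\eqref{phi} with values in $\s_\C$ has homogeneity $h-d$, where
$h=1+\theta_i+(1+\theta_j)\deg\gamma$. We claim that $h\le7$. If $\theta_j=0$,
this follows from $\theta_i\le2$ and $\deg\gamma\le4$. If $\theta_j=1$ and
$\theta_i=0$, then $\deg\gamma\le3$, because $G_2$ has depth at most five. In
the remaining cases the type is $A_\ell$ with $\theta_i=\theta_j=1$, or
$C_\ell$ with $\theta_i=0$ and $\theta_j=2$, and then $\deg\gamma\le2$. This
proves the claim. By regularity and Lemma \ref{module}(1), $\kappa$ has no
component in $\s$. So the $\s$--valued part of the right hand side of
\eqref{defect} vanishes. As in the proof of Theorem \ref{rho}, the
$\s$--valued part of $\Rho$ is given by \eqref{formula} and \eqref{top}, and
has order at most one.

(2) Let $\g=\ft\oplus\s$, where $\ft=\mathfrak{sl}(k+1,\R)$ has the Borel
grading and $\s=\mathfrak{so}(4,1)$ has the conformal grading, with grading
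element $E_\s$. Let $\xi_1,\xi_2,\xi_3$ be an orthonormal basis of $\s_{-1}$,
with dual basis $\eta^i\in\s_1$. Then $[\eta^i,\xi_i]=\frac16E_\s$ for each
$i$. Let $N=\exp\ft_-$, with Maurer--Cartan form $\mu$. We use $\mu$ to view
one--forms on $N$ as functions with values in $\ft_+$.

Given functions $a$ and $b$ on $N$, we define one--forms on $M=N\times\R^3$ by
\begin{gather*}
(\vartheta^1,\vartheta^2,\vartheta^3)=(e^adx_1,\,dx_2,\,e^{bx_3}dx_3),\\
(\nu_1,\nu_2,\nu_3)=(da,\,0,\,x_3\,db),\qquad
\nu=\tfrac13(\nu_1+\nu_2+\nu_3).
\end{gather*}
Let $\rho$ be a one--form on $N$ depending on the parameter $x_3$. Along the
unit section of $\cg_0=M\times G_0$ put
$$
\tau=\mu+\textstyle\sum_i\vartheta^i\xi_i+\nu E_\s+\rho\,\eta^3,
$$
and extend this to $\cg_0$ in the usual way. Since
$d\vartheta^i=\nu_i\wedge\vartheta^i$, the curvature of $\tau$ is
\begin{align*}
W={}&\textstyle\sum_i(\nu_i-\nu)\wedge\vartheta^i\,\xi_i
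+\tfrac13dx_3\wedge db\,E_\s\\
&+\textstyle\sum_i\vartheta^i\wedge\rho\,[\xi_i,\eta^3]
+(d\rho+\nu\wedge\rho)\,\eta^3 .
\end{align*}
It has positive homogeneity. So by \cite{CS}, Lemma 2.7, $\tau$ is a Weyl form
for a regular infinitesimal flag structure.

The form $W$ has values in $\s$ and vanishes on $\Lambda^2\s_{-1}$. Hence
$\ds W$ vanishes on $\s_{-1}$ by \eqref{codiff}. On $\ft_-$, the first three
summands of $W$ contribute
$$
-\tfrac16\textstyle\sum_i(\nu_i-\nu)E_\s=0,\qquad
-\tfrac13e^{-bx_3}db\,\eta^3,\qquad\tfrac12\rho\,\eta^3,
$$
respectively. The last summand contributes through the bracket
$\Lambda^2\ft_+\to\ft_+$. This bracket is the adjoint $\ds_\ft$ of the
differential $\partial_\ft$ of $\ft_-$ with trivial coefficients. Therefore
$\tau$ is normal if and only if
\begin{equation}\label{rhoeq}
D\rho+\textstyle\sum_c[Z^c,X_c\cdot\rho]+[\nu,\rho]=\tfrac13e^{-bx_3}db .
\end{equation}
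Here $X_c$ and $Z^c$ run through dual bases of $\ft_-$ and $\ft_+$, the $X_c$
act as left invariant vector fields, and $D=\frac12+\ds_\ft\partial_\ft$. The
operator $D$ acts by a positive scalar on each root space, and by $\frac12$ on
$\ft_1$. The other terms on the left raise the degree in $\ft_+$. So
\eqref{rhoeq} has a unique smooth solution, and we obtain a Weyl structure
with $\Rho=\rho\otimes\eta^3$.

Let $t_p:N\to\R$ be the homomorphism with $dt_p=E_{p,p+1}$, and put $a=t_1$.
For $b=0$ the solution is $\rho=0$. Now take $b=t_2\cdots t_k$. We claim that
along $x_3=0$ the solution has the form
$$
\rho=\tfrac23db+\textstyle\sum_{q=2}^kc_q\,t_{q+1}\cdots t_k\,E_{1,q+1}.
$$
On functions of $t_1,\dots,t_k$, the sum in \eqref{rhoeq} reduces to
$\sum_p[E_{p,p+1},\partial\rho/\partial t_p]$. This operator annihilates $db$
and $E_{1,k+1}$. For $q<k$ it maps $t_{q+1}\cdots t_kE_{1,q+1}$ to
$-t_{q+2}\cdots t_kE_{1,q+2}$. Moreover, $\nu=\frac13E_{12}$ along $x_3=0$, so
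$[\nu,\rho]=\frac29t_3\cdots t_kE_{13}$. If $\lambda_q>0$ is the eigenvalue of
$D$ on $E_{1,q+1}$, then \eqref{rhoeq} becomes
$$
\lambda_2c_2=-\tfrac29,\qquad\lambda_{q+1}c_{q+1}=c_q .
$$
This proves the claim and shows that $c_k\ne0$. At the point $(e,0)\in M$ we
get $\Rho=c_kE_{1,k+1}\otimes\eta^3\ne0$.

On the other hand, $x_3\,db$ and $e^{bx_3}-1$ have vanishing $(k-2)$--jets at
$(e,0)$. So the forms $\tau_{\le0}$ for our two choices of $b$ have the same
$(k-2)$--jet there. Since $\nabla^jK$ depends only on the $(j+1)$--jet of
$\tau_{\le0}$, the proof is complete.
\end{proof}

\subsection{Remark}
The proof of (1) shows that for simple $\g$ the order is at most ten, and at
most one if $k\ge7$. So the growth in (2) can only occur for algebras which
are not simple. Two questions remain open here: the exact maximal order for a
given $k$, and the list of simple types with torsion for which some formula
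other than \eqref{formula} has order zero.

\end{document}
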